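\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Lf}{\mathbf{L}f^*}
\newcommand{\Rf}{\mathbf{R}f_*}
\newcommand{\Proj}{{\sf Proj}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
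\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Sym}{Sym}

\title{Noncommutative linear systems on arbitrary projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a high power of a very ample line bundle on a projective scheme $X$. We determine exactly when the maps between $L^{-r},\ldots,L^{-1},\cO_X$ form a thread of a Koszul, Artin-Schelter regular $\bZ$-indexed algebra of dimension $r+1$. When they do, these line bundles extend to a helix of vector bundles, and $X$ is the point scheme of a noncommutative projective $r$-space. For a smooth $n$-fold one always has $r\leq n+1$. The value $n+1$ occurs precisely when $\omega_X$ is globally generated and $H^i(\cO_X)=0$ for $0<i<n$. Thus every curve of positive genus is a noncommutative plane curve, and every regular surface with base point free canonical system lies in a noncommutative $\bP^3$. This extends constructions of Bondal-Polishchuk and Chan-Nyman beyond elliptic curves. We also show that for $r\geq 3$, moduli of polarised varieties without bivector fields form open subsets of the moduli of noncommutative projective $r$-spaces.
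\end{abstract}

\maketitle

\section{Introduction}

A general curve of large genus does not lie in $\bP^2$, and most surfaces do not lie in $\bP^3$. Noncommutative geometry offers more ambient spaces. Artin-Tate-Van den Bergh \cite{ATV} built noncommutative projective planes from linear systems on cubic curves. Bondal-Polishchuk \cite{BP} recast this construction using $\bZ$-indexed algebras, and showed that their coordinate rings for noncommutative projective $r$-spaces correspond to geometric helices of period $r+1$. Chan-Nyman \cite{CN1} then proposed helices on a variety, that is, analogues of the pullbacks of the Euler sequences, as the general notion of a noncommutative linear system. By allowing exponential growth, they obtained new noncommutative planes from vector bundles on elliptic curves.

This raises a basic existence problem: which varieties carry such linear systems, and to which noncommutative projective spaces do they map? The difficulty is that a helix is generated by infinitely many mutations, each of which must produce a sheaf rather than a complex. In \cite{CN1} and its sequel \cite{CN2}, this is controlled by ranks and degrees, using the classification of bundles on an elliptic curve. That method is unavailable in higher genus or dimension.

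In this paper we solve the problem for all sufficiently positive complete linear systems on all projective schemes $X$ with $H^0(\cO_X)=k$. Let $B=\bigoplus_{m\geq0}H^0(X,L^m)$. The maps between $L^{-r},\ldots,\cO_X$ form the finite dimensional algebra
$$B_{[0,r]}=\bigoplus_{0\leq i\leq j\leq r}B_{j-i}.$$
By a {\it regular Koszul algebra} we mean a Koszul, AS-regular $\bZ$-indexed algebra $A$, with no restriction on growth (Definition~\ref{def:regular}). If $A$ has dimension $r+1$, we regard $\Proj A$ as a noncommutative $\bP^r$. Such an algebra is determined by its {\it thread} $A_{[0,r]}=\bigoplus_{0\leq i\leq j\leq r}A_{ij}$. Here is our main result in the smooth case. Theorem~\ref{thm:classification} allows arbitrary singularities.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth connected projective variety of dimension $n\geq1$, let $L$ be a sufficiently high power of a very ample line bundle, and let $r\geq2$. Then $B_{[0,r]}$ is the thread of a regular Koszul algebra $A$ of dimension $r+1$ if and only if
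\begin{enumerate}
\item $H^i(X,\cO_X)=0$ for $0<i<r-1$, and
\item either $r\leq n$, or $r=n+1$ and $\omega_X$ is globally generated.
\end{enumerate}
\end{theorem}

Hence every such variety except $\bP^1$ gives a noncommutative plane. For $r=n+1$, the conditions are those which the Lefschetz theorem and adjunction impose on a hypersurface of degree at least $n+2$ in $\bP^{n+1}$. The theorem says that noncommutatively they are also sufficient. The next result, which collects Theorem~\ref{thm:helix} and Propositions~\ref{prop:points} and \ref{prop:faithful}, describes how $X$ sits in $\Proj A$.

\begin{theorem}\label{thm:mainGeometry}
Suppose the conditions of Theorem~\ref{thm:main} hold.
\begin{enumerate}
\item The bundles $L^{-r},\ldots,\cO_X$ extend to a sequence of vector bundles $(\cL_m)_{m\in\bZ}$ on which $A$ acts, and all of whose Koszul complexes are exact.
\item The point scheme of $A_{[0,r]}$ is $X$, with tautological bundle $L$.
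\item The resulting functor $\Rf\colon D^b(\Coh X)\to D(\Proj A)$ preserves $\Ext^j$ between skyscraper sheaves for $j<r$. If $r=n+1$, it is fully faithful on $\Coh X$.
\end{enumerate}
\end{theorem}

In \cite{ATV} and \cite{BP}, cubic curves serve to classify algebras as well as to construct them. Our last result is a local version of this in higher dimension. See Theorem~\ref{thm:families} for the precise statement.

\begin{theorem}\label{thm:mainModuli}
Suppose in addition that $r\geq3$ and $H^0(X,\wedge^2T_X)=0$. Then $(X,L)$ and $A_{[0,r]}$ have the same deformations. In any flat family of regular Koszul algebras, the threads of all members near $A$ come from deformations of $(X,L)$.
\end{theorem}

The closest earlier result we know in arbitrary dimension concerns $X=\bP^n$ and $L=\cO(1)$, where one obtains the noncommutative Grassmannians of Efimov-Lunts-Orlov \cite{ELO}. It rests on the theorem of \cite{BP} that a subcollection of a geometric exceptional collection is geometric; see \cite{Han} for a related result on higher hereditary algebras. Our line bundles do not form an exceptional collection on $X$, so there is no helix to start from. For recent work on the case of polynomial growth, see \cite{LO}.

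We control the mutations by finding a property which they preserve. Choose $r$ general sections of $L$, and consider the modules over $B_{[0,r]}$ which are free, in degrees at most $r$, over the polynomial ring on these sections. We show in Section~\ref{sec:criterion} that one turn of the helix takes such a module to another one, provided the graded dual of $B$ satisfies a bound on its Castelnuovo-Mumford regularity. For high powers $L$, the first two turns already force this bound, which is why the criterion is sharp.

\begin{notation}
We work over an algebraically closed field $k$ of any characteristic, and $r\geq2$ is an integer. Our conventions for $\bZ$-indexed algebras are those of \cite{CN1}. All such algebras are connected and locally finite, so $A_{ii}=k$, $A_{ij}=0$ for $i>j$, and $A_{ij}A_{jl}\subseteq A_{il}$. The unit of $A_{ii}$ is $e_i$. Modules are right modules. For a graded module $M$ we put $M(s)_d=M_{s+d}$ and $(M^*)_d=(M_{-d})^*$, and $M_{\leq s}$ denotes the quotient $M/M_{>s}$.
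\end{notation}

\section{Threads of regular algebras and linear resolutions}\label{sec:background}

In this section, we recall how regularity of an indexed algebra is detected by its thread, and record some standard facts about linear resolutions.

\begin{definition}\label{def:regular}
A $\bZ$-indexed algebra $A$ is {\it regular Koszul of dimension $r+1$} if each simple module $e_jA/(e_jA)_{>j}$ has a resolution
\begin{equation}\label{eq:koszul}
0\to e_{j+r+1}A\to V_{j,r}\otimes e_{j+r}A\to\cdots\to V_{j,1}\otimes e_{j+1}A\to e_jA
\end{equation}
with the $V_{j,p}$ finite dimensional, whose dual resolves the simple left module in degree $j+r+1$.
\end{definition}

These are the geometric $\bZ$-algebras of period $r+1$ of \cite{BP}.

Let $\Lambda=\bigoplus_{0\leq i\leq j\leq r}\Lambda_{ij}$ be a {\it directed algebra}, meaning that the $\Lambda_{ij}$ are finite dimensional and $\Lambda_{ii}=k$. Its global dimension is at most $r$. Let $D^b(\Lambda)$ be the bounded derived category of finite dimensional modules. Its Serre functor $\nu=-\otimes^{\mathbf L}_\Lambda\Lambda^*$ sends the projective $P_i=e_i\Lambda$ to the injective $I_i=(\Lambda e_i)^*$. Put $\Theta=\nu^{-1}[r]$, so that
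\begin{equation}\label{eq:theta}
\RHom(C,\Theta M)=\RHom(\nu C,M)[r]
\end{equation}
for $C,M\in D^b(\Lambda)$. The helix generated by the projectives is given by $E_{-i}=P_i$ for $0\leq i\leq r$ and $E_{m+r+1}=\Theta E_m$. It is {\it geometric} if $\Hom(E_a,E_b[p])=0$ whenever $a\leq b$ and $p\neq0$.

After applying a power of $\Theta$ we may assume that $E_a$ is one of the $P_i$. Thus the helix is geometric if and only if $\Theta^s\Lambda$ is a module for every $s\geq0$. Such algebras are called {\it $r$-representation infinite} in \cite{HIO} and extremely Fano in \cite{Min}. In these terms, the correspondence between helices and algebras reads as follows.

\begin{theorem}[{\cite[Section 4]{BP}; see also \cite[Section 8]{ELO}}]\label{thm:BP}
A directed algebra $\Lambda$ is the thread of a regular Koszul algebra $A$ of dimension $r+1$ if and only if it is $r$-representation infinite. In this case there is an exact functor from perfect complexes of $A$-modules to $D^b(\Lambda)$ which sends $e_jA$ to $E_{-j}$, kills the complexes \eqref{eq:koszul}, and induces $A_{ij}\cong\Hom(E_{-j},E_{-i})$. In particular, $A$ is unique and $(r+1)$-periodic.
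\end{theorem}

Moreover $D(\Proj A)$ is equivalent to the derived category of all $\Lambda$-modules \cite{ELO,MM}. We use this only to interpret $D^b(\Lambda)$ as the category of perfect complexes on $\Proj A$.

Now let $B$ be a commutative connected graded algebra, finitely generated in degree one. For a graded module $M$, not necessarily finitely generated, put
$$\reg M=\sup\{d-p\mid \Tor^B_p(M,k)_d\neq0\}.$$
We call $M$ {\it linear} if it has a resolution whose $p$-th term is a finite sum of copies of $B(-p)$. Equivalently, $M$ is finitely generated, $M_{<0}=0$ and $\reg M\leq0$. The algebra $B$ is {\it Koszul} if $k$ is linear. An exact sequence $0\to M'\to M\to M''\to0$ gives
\begin{equation}\label{eq:reg}
\begin{split}
\reg M'&\leq\max\{\reg M,\ \reg M''+1\},\\
\reg M&\leq\max\{\reg M',\ \reg M''\},\\
\reg M''&\leq\max\{\reg M,\ \reg M'-1\}.
\end{split}
\end{equation}
Suppose $B$ is Koszul. Computing $\Tor$ from the resolution of $k$ shows that a module which vanishes in degrees $>s$ has regularity at most $s$. Therefore
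\begin{equation}\label{eq:truncate}
\reg M_{\geq s}\leq\max\{\reg M,\ s\}.
\end{equation}

\begin{lemma}\label{lem:change}
Let $C\to B$ be a surjection of graded algebras as above, with $B$ linear over $C$. Any $B$-module $M$ which is linear over $C$ is linear over $B$.
\end{lemma}
\begin{proof}
The module $M$ is generated in degree zero. Let $M'$ be the kernel of $M_0\otimes B\to M$. It vanishes in degrees $\leq0$ and has regularity at most one over $C$ by \eqref{eq:reg}. Hence $M'(1)$ is again linear over $C$, and we may iterate.
\end{proof}

\section{A finite criterion for regularity}\label{sec:criterion}

Throughout this section, $B$ is a commutative Koszul algebra and $\Lambda=B_{[0,r]}$. We give a sufficient condition for $\Lambda$ to be $r$-representation infinite, followed by a necessary one.

A $\Lambda$-module is the same as a graded $B$-module concentrated in degrees $0,\ldots,r$, and
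$$P_i=B(-i)_{\leq r},\qquad I_i=B^*(-i)_{\geq0}.$$
The functor $\nu$ sends multiplication by $b\in B$ between projectives to multiplication by $b$ between injectives. Truncation in degrees $\leq r$ turns the minimal free resolution of a module $M=M_{\geq0}$ into a projective $\Lambda$-resolution of $M_{\leq r}$.

\begin{theorem}\label{thm:criterion}
If $\dep B\geq r$ and $\reg B^*\leq-r$, then $B_{[0,r]}$ is $r$-representation infinite.
\end{theorem}

We assume these hypotheses until the end of Remark~\ref{rem:growth}. As $k$ is infinite, there is a subspace $U\subseteq B_1$ spanned by a regular sequence of length $r$. Put
$$S=\Sym U,\qquad \Sigma=S_{[0,r]}\subseteq\Lambda,\qquad \bar B=B/UB.$$
For $0\leq i\leq r$, we also have the $\Lambda$-modules
$$\bar P_i=\bar B(-i)_{\leq r},\qquad \bar I_i=\bar B^*(-i)_{\geq0}.$$
The Koszul complex on $U$ resolves $\bar B$. So for a $\Lambda$-module $M$, the groups $\Ext^p_\Lambda(\bar P_j,M)$ are the cohomology of
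\begin{equation}\label{eq:deep}
M_j\to U^*\otimes M_{j+1}\to\cdots\to\wedge^{r-j}U^*\otimes M_r,
\end{equation}
with $M_j$ in degree zero.

\begin{definition}
A finite dimensional $\Lambda$-module $M$ is {\it $U$-free} if it is projective over $\Sigma$. It is {\it $U$-deep} if, for every $0\leq j\leq r$, the complex \eqref{eq:deep} has cohomology only in degree $r-j$.
\end{definition}

\begin{lemma}\label{lem:freeDeep}
Each $P_i$ is $U$-free, and every $U$-free module is $U$-deep.
\end{lemma}
\begin{proof}
The first claim holds because $B$ is a graded free $S$-module. For the second, \eqref{eq:deep} depends only on the action of $\Sigma$, so we may take $M=S(-i)_{\leq r}$. Then \eqref{eq:deep} consists of the terms in degrees $0,\ldots,r-j$ of the complex computing $\Ext^\bullet_S(k,S)_{j-i}$. Now use $\Ext^p_S(k,S)=0$ for $p<r$.
\end{proof}

The bound on $\reg B^*$ enters only through the next lemma.

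\begin{lemma}\label{lem:resolveI}
For $0\leq v\leq r$ there is an exact sequence
$$0\to\bar P_r^{\oplus b_{v,r}}\to\cdots\to\bar P_1^{\oplus b_{v,1}}\to\bar P_0^{\oplus b_{v,0}}\to\bar I_v\to0,$$
where $b_{v,j}=\dim\Tor_j^{\bar B}(\bar I_v,k)$.
\end{lemma}
\begin{proof}
All regularities here are over $B$. If a linear form $u$ is a non-zero-divisor on a quotient $B'$ of $B$, we have an exact sequence
$$0\to(B'/uB')^*\to B'^*\to B'^*(1)\to0.$$
Hence $\reg(B'/uB')^*\leq\reg B'^*$ by \eqref{eq:reg}. Doing this $r$ times gives $\reg\bar B^*\leq-r$, so $\reg\bar B^*(-v)\leq v-r\leq0$. By \eqref{eq:truncate}, the finite dimensional module $\bar I_v$ is linear over $B$. The Koszul complex shows that $\bar B$ is linear over $B$, so $\bar I_v$ is linear over $\bar B$ by Lemma~\ref{lem:change}. Truncate its resolution in degrees $\leq r$.
\end{proof}

The following is the key step.

\begin{proposition}\label{prop:key}
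If $M$ is $U$-deep, then $\Theta M$ is a module and is $U$-free.
\end{proposition}
\begin{proof}
For $0\leq v\leq r$, consider the complex
$$C_v\colon\quad P_v\to U^*\otimes P_{v-1}\to\cdots\to\wedge^vU^*\otimes P_0$$
with the Koszul differential and with $P_v$ in degree zero. For any $Q\in D^b(\Lambda)$, the complex $\RHom(C_v,Q)$ is the total complex of
\begin{equation}\label{eq:homology}
\wedge^vU\otimes Q_0\to\cdots\to U\otimes Q_{v-1}\to Q_v.
\end{equation}
This depends only on the restriction of $Q$ to $\Sigma$, which we may replace by a bounded minimal complex of projective $\Sigma$-modules. On $S(-i)_{\leq r}$, the complex \eqref{eq:homology} is exact if $i\neq v$ and is $k$ if $i=v$. By minimality, $\dim H^p\RHom(C_v,Q)$ is therefore the multiplicity of $S(-v)_{\leq r}$ in the $p$-th term of the minimal complex. So it suffices to show that every $\RHom(C_v,\Theta M)$ is concentrated in degree zero.

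The degree $j$ component of $\nu C_v$ is
$$B_{v-j}^*\to U^*\otimes B_{v-j-1}^*\to\cdots\to\wedge^{v-j}U^*\otimes B_0^*.$$
This is dual to the entire degree $v-j$ part of the Koszul resolution of $\bar B$. Thus $\nu C_v\cong\bar I_v$, and \eqref{eq:theta} gives
$$\RHom(C_v,\Theta M)=\RHom(\bar I_v,M)[r].$$
Lemma~\ref{lem:resolveI} yields a spectral sequence
\begin{equation}\label{eq:spectral}
\Ext^p_\Lambda(\bar P_j,M)^{\oplus b_{v,j}}\ \Longrightarrow\ \Ext^{p+j}_\Lambda(\bar I_v,M).
\end{equation}
Since $M$ is $U$-deep, the left side vanishes unless $p+j=r$. Hence $\RHom(\bar I_v,M)$ is concentrated in degree $r$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemma~\ref{lem:freeDeep}, Proposition~\ref{prop:key} and induction, $\Theta^sP_i$ is a $U$-free module for all $s\geq0$.
\end{proof}

\begin{remark}\label{rem:growth}
Like the examples of \cite{CN1}, the resulting algebras have exponential growth. Indeed, the bound on $\reg B^*$ rules out $B$ being a polynomial ring. So $\bar B$ is not one either, and $b_{0,r}=\dim\Tor_r^{\bar B}(k,k)>0$. For $U$-free $M$, \eqref{eq:spectral} with $v=0$ then gives
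$$\dim(\Theta M)_0\geq\dim M_r\geq\binom{2r-1}{r}\dim M_0.$$
\end{remark}

\begin{example}
Let $B$ be Koszul and Gorenstein of Krull dimension $d$, and let $s$ be the socle degree of its reduction by $d$ general linear forms. Then $\Ext^\bullet_B(k,B)$ is one dimensional, and lies in $\Ext^d_B(k,B)_{s-d}$. So $\reg B^*=-s$, and the theorem applies whenever $r\leq\min\{d,s\}$. This includes any complete intersection of $s$ quadrics in $d+s$ variables.
\end{example}

We turn to obstructions. These involve only $\Theta\Lambda$ and $\Theta^2\Lambda$.

\begin{proposition}\label{prop:necessary}
Let $B$ be any commutative Koszul algebra for which $B_{[0,r]}$ is $r$-representation infinite.
\begin{enumerate}
\item For $p<r$, the module $\Ext^p_B(k,B)$ vanishes in degrees $0$ and $-1$.
\item If $\dep B\geq r$, then $\Ext^r_B(k,B)_{-1}=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $F$ be the minimal resolution of $k$, with terms $F_p=T_p\otimes B(-p)$. Let $M=M_{\geq0}$ be a finitely generated graded $B$-module. The complexes $\Hom_B(F,M)_0$ and $\Hom_\Lambda(F_{\leq r},M_{\leq r})$ agree in cohomological degrees $\leq r$. As $I_0=k$, equation \eqref{eq:theta} gives
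\begin{equation}\label{eq:compare}
\Ext^p_B(k,M)_0=\Ext^p_\Lambda(I_0,M_{\leq r})=H^{p-r}\bigl(\Theta(M_{\leq r})\bigr)_0
\quad\text{for }p<r.
\end{equation}
Part (1) follows on taking $M=B$ and $M=B(-1)$.

For part (2), consider the following piece of $\Hom_B(F,B)(-r)$, placed in degrees $-r,\ldots,0$:
$$G\colon\quad T_0^*\otimes B(-r)\to T_1^*\otimes B(1-r)\to\cdots\to T_r^*\otimes B.$$
Since $\dep B\geq r$, it is a minimal free resolution of $M=H^0(G)$. The module $P_r=k(-r)$ has the injective resolution $F^*(-r)_{\geq0}$, with terms $T_p^*\otimes I_{r-p}$. Applying $\Theta$ to this gives $\Theta P_r\cong G_{\leq r}\cong M_{\leq r}$. By hypothesis $\Theta^2P_r$ is a module, so $\Ext^{r-1}_B(k,M)_0=0$ by \eqref{eq:compare}.

Let $J$ be a graded injective resolution of $B$. Then $\RHom_B(k,M)$ is computed by
$$\Hom_B(k,G\otimes_BJ)=(G\otimes_Bk)\otimes_k\Hom_B(k,J),$$
and $G\otimes_Bk$ has zero differential. Hence
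$$0=\Ext^{r-1}_B(k,M)_0=\bigoplus_{i=0}^rT_{r-i}^*\otimes\Ext_B^{r-1+i}(k,B)_{-i}.$$
The projective dimension of $k$ is at least $\dep B$, so $T_{r-1}\neq0$. The summand with $i=1$ gives (2).
\end{proof}

\section{Classification for complete linear systems}\label{sec:classification}

For the rest of the paper, $X$ is a projective scheme of dimension $n\geq1$ with $H^0(\cO_X)=k$, and $H$ is a very ample line bundle. We put $L=H^N$ and $B=\bigoplus_{m\geq0}H^0(L^m)$. In this section, we show that the two conditions of Section~\ref{sec:criterion} coincide for large $N$, and express them in terms of $X$.

We need the following well-known property of Veronese subrings (compare \cite{Bac,ERT} and \cite[Chapter 3]{PP}). We include a short proof.

\begin{lemma}\label{lem:veronese}
Fix a coherent sheaf $\cF$ on $X$. The following hold for all large $N$.
\begin{enumerate}
\item $B$ is Koszul.
\item For every closed point $x$, with homogeneous ideal $\mathfrak p_x$, the $B$-module $B/\mathfrak p_x$ is linear.
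\item The $B$-module $\bigoplus_{m\geq0}H^0(\cF\otimes L^{m+1})$ is linear.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R=\Sym H^0(H)$. Write $M^{(N)}=\bigoplus_mM_{Nm}$ and $C=R^{(N)}$. We claim that if $M$ is linear over $R$, then $M^{(N)}$ is linear over $C$. Let $K$ be the kernel of $M_0\otimes R\to M$. Then $K_0=0$ and $\reg K\leq1$, so $M'=K_{\geq N}(N)$ is linear by \eqref{eq:truncate}. The claim follows by iterating the exact sequence
$$0\to M'^{(N)}(-1)\to M_0\otimes C\to M^{(N)}\to0.$$

Now let $M$ be any finitely generated $R$-module and let $N\geq\reg M$. Applying the claim to $M_{\geq N}(N)$ shows that $\bigoplus_{m\geq0}M_{N(m+1)}$ is linear over $C$. In particular, if $I\subset R$ is the ideal of $X$, then $I^{(N)}$ has regularity at most one over $C$ for large $N$. Also $B=C/I^{(N)}$ for large $N$, so $B$ is linear over $C$.

The coordinate ring of a point and the module $k$ are both linear over $R$. Hence $k$, $B/\mathfrak p_x$ and the module in (3) are linear over $C$. Lemma~\ref{lem:change} shows that they are linear over $B$.
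\end{proof}

Let $\omega^\bullet$ be the dualising complex of $X$, and put $\omega_i=\mathcal H^{-i}(\omega^\bullet)$. Duality identifies $H^i(\cO_X)^*$ with $\mathbb H^{-i}(\omega^\bullet)$, and so gives a map
$$\varepsilon_i\colon H^i(\cO_X)^*\otimes\cO_X\to\omega_i.$$
By local duality, $\omega_i=0$ for all $i<s$ if and only if $X$ has depth at least $s$ at every closed point.

\begin{theorem}\label{thm:classification}
For all sufficiently large $N$ and all $r\geq2$, the following are equivalent.
\begin{enumerate}
\item $B_{[0,r]}$ is the thread of a regular Koszul algebra of dimension $r+1$.
\item $H^i(\cO_X)=0$ for $0<i<r-1$, the scheme $X$ has depth at least $r-1$ at every closed point, and $\varepsilon_{r-1}$ is surjective.
\item $\dep B\geq r$ and $\reg B^*\leq-r$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $N$ large enough for Lemma~\ref{lem:veronese} to apply to the finitely many sheaves $\cO_X$, $\omega_i$ and $\ker\varepsilon_i$, and for their twists by positive powers of $L$ to have no higher cohomology.

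Let $\mathfrak m=B_{>0}$ and $\Omega_i=H^{i+1}_{\mathfrak m}(B)^*$ for $i\geq0$. We have $H^0_{\mathfrak m}(B)=0$ and $H^1_{\mathfrak m}(B)=\bigoplus_{m<0}H^0(L^m)$, while $H^{i+1}_{\mathfrak m}(B)=\bigoplus_mH^i(L^m)$ for $i>0$. By duality and our choice of $N$,
$$(\Omega_i)_m=\begin{cases}
H^0(\omega_i\otimes L^m)&\text{if }m>0,\\
H^i(\cO_X)^*&\text{if }m=0\text{ and }i>0,\\
0&\text{otherwise.}
\end{cases}$$
For $i>0$, multiplication on the degree zero part is induced by $\varepsilon_i$. We draw three conclusions.

(a) We have $\dep B\geq r$ if and only if $\Omega_i=0$ for $i<r-1$. This is equivalent to the first two conditions in (2).

(b) The module $(\Omega_i)_{\geq1}(1)$ is linear by Lemma~\ref{lem:veronese}. Hence $\reg\Omega_i\leq1$, and $\Omega_i$ is generated in degrees $0$ and $1$.

(c) For $i>0$, the following are equivalent: $\Omega_i$ is generated in degree zero; $\varepsilon_i$ is surjective; $\reg\Omega_i\leq0$. The first implies the second by sheafifying, and the third clearly implies the first. If $\varepsilon_i$ is surjective, then there is an exact sequence
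$$0\to\bigoplus_{m\geq1}H^0(\ker\varepsilon_i\otimes L^m)\to H^i(\cO_X)^*\otimes B\to\Omega_i\to0.$$
Its first term has regularity at most one by Lemma~\ref{lem:veronese}, so $\reg\Omega_i\leq0$.

We now prove (2)$\Rightarrow$(3). There is a spectral sequence
$$\Ext^p_B(k,H^q_{\mathfrak m}(B))\Longrightarrow\Ext_B^{p+q}(k,B).$$
Taking graded duals shows that $\Tor_s^B(B^*,k)$ is filtered by subquotients of the modules $\Tor^B_{s-i-1}(\Omega_i,k)$. Therefore
$$\reg B^*\leq\max_i\,(\reg\Omega_i-i-1).$$
By (a), we have $\dep B\geq r$ and only $i\geq r-1$ contribute. The term with $i=r-1$ is at most $-r$ by (c), and so are the terms with $i\geq r$ by (b).

The implication (3)$\Rightarrow$(1) follows from Theorems~\ref{thm:criterion} and \ref{thm:BP}.

Finally, assume (1). By Theorem~\ref{thm:BP}, we may apply Proposition~\ref{prop:necessary}. The spectral sequence above gives
$$\Ext^q_B(k,B)^*=\Omega_{q-1}\otimes_Bk\qquad\text{for }1\leq q\leq\dep B.$$
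For $q=\dep B$, the right side is non-zero and lies in degrees $0$ and $1$ by (b). Proposition~\ref{prop:necessary}(1) therefore forces $\dep B\geq r$. Now take $q=r$. Proposition~\ref{prop:necessary}(2) says that $\Omega_{r-1}$ has no minimal generator of degree one, so it is generated in degree zero by (b). Then (2) follows from (a) and (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X$ is smooth, then $\omega_i=0$ for $i\neq n$, and $\varepsilon_n$ is the evaluation map of $\omega_X$. The depth condition thus reads $r\leq n+1$, and $\varepsilon_{r-1}$ is automatically surjective unless $r=n+1$.
\end{proof}

\begin{example}
The same argument proves Theorem~\ref{thm:main} for Cohen-Macaulay $X$. For $r=2$, the conditions of Theorem~\ref{thm:classification} hold for every normal variety of dimension at least two, and for every smooth curve of positive genus. For $r=3$, they hold for every smooth variety of dimension at least three with $H^1(\cO_X)=0$. They also hold for K3 surfaces, but fail for Enriques, abelian and rational surfaces.
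\end{example}

\section{The helix and the map to $\Proj A$}\label{sec:helix}

From now on, we assume that $N$ is as in the proof of Theorem~\ref{thm:classification} and that the equivalent conditions of that theorem hold. Let $\Lambda=B_{[0,r]}$, and let $A$ be the regular Koszul algebra with this thread. In this section, we construct the noncommutative linear system on $X$ and study the functors it defines.

The bundle $\cT=\bigoplus_{i=0}^rL^{-i}$ is a left $\Lambda$-module. It defines adjoint functors
$$\Lf=-\otimes^{\mathbf L}_\Lambda\cT,\qquad\Rf=\RHom_X(\cT,-)$$
between $D^b(\Lambda)$ and $D^b(\Coh X)$. We view these as a morphism $f\colon X\to\Proj A$ at the level of derived categories. For a closed point $x$, the object $\Rf\cO_x$ is the module $N_x=(B/\mathfrak p_x)_{\leq r}$.

Put $\cL_m=\Lf E_m$. Then $\cL_{-i}=L^{-i}$ for $0\leq i\leq r$, and there are compatible maps $A_{ij}\to\Hom(\cL_{-j},\cL_{-i})$.

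\begin{theorem}\label{thm:helix}
Every $\cL_m$ is a vector bundle. For every $j\in\bZ$, the complex
$$0\to\cL_{-j-r-1}\to V_{j,r}\otimes\cL_{-j-r}\to\cdots\to V_{j,1}\otimes\cL_{-j-1}\to\cL_{-j}\to0$$
induced by \eqref{eq:koszul} is exact.
\end{theorem}
\begin{proof}
Fix a closed point $x$. Choose the space $U$ of Section~\ref{sec:criterion} so that evaluation at $x$ is a non-zero functional $\xi\in U^*$. For $M=N_x$, the complex \eqref{eq:deep} is an initial segment of the exact complex $(\wedge^\bullet U^*,\xi\wedge-)$. So $N_x$ is $U$-deep. By Proposition~\ref{prop:key} and Lemma~\ref{lem:freeDeep}, $\Theta^sN_x$ is a module for all $s\geq0$.

Since $B$ is commutative, $M\mapsto M^*(-r)$ is an exact duality on finite dimensional $\Lambda$-modules. It fixes $N_x$. Any duality conjugates the Serre functor and the shift to their inverses, and hence conjugates $\Theta$ to $\Theta^{-1}$. Thus $\Theta^sN_x$ is a module for all $s\in\bZ$.

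Write $E_m=\Theta^sP_i$. Then
$$\RHom_X(\cL_m,\cO_x)=\RHom(E_m,N_x)=(\Theta^{-s}N_x)_i$$
is concentrated in degree zero. As $\cL_m$ is a perfect complex and $x$ is arbitrary, $\cL_m$ is a vector bundle.

Now compose the functor of Theorem~\ref{thm:BP} with $\Lf$. The composite is exact and sends each $e_jA$ to a sheaf. The filtration of a bounded complex of projectives by brutal truncations then shows that the cohomology of its image can be computed by applying the functor term by term. The complexes \eqref{eq:koszul} are sent to zero, which gives exactness.
\end{proof}

\begin{remark}
These are the exact sequences required of a helix of length $r+1$ over $A$ in \cite[Section 4]{CN1}. That paper also asks for the terms of a helix to be simple, which we neither need nor claim.
\end{remark}

We next recover $X$ from $A$, using truncated point modules as in \cite[Section 3]{ATV}.

\begin{definition}
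The {\it point scheme} of a directed algebra $\Lambda$ is the closed subscheme of $\prod_i\bP(\Lambda_{0i})$ whose $T$-points are the quotient modules $\bigoplus_{i=0}^r\cM_i$ of $e_0\Lambda\otimes\cO_T$ with every $\cM_i$ invertible. Its {\it tautological bundle} is $\cM_1$.
\end{definition}

\begin{proposition}\label{prop:points}
The point scheme of $B_{[0,r]}$ is $X$, with universal module $\cN=\bigoplus_{i=0}^rL^i$.
\end{proposition}
\begin{proof}
A quotient as in the definition is a commutative graded $\cO_T$-algebra generated by $\cM_1$. The surjections $\cM_1^{\otimes i}\to\cM_i$ are isomorphisms, since both sides are invertible. So the quotient amounts to a morphism $T\to\bP(B_1)$ on which the equations of $X$ of degree at most $r$ vanish. Since $B$ is quadratic and $r\geq2$, this is a morphism $T\to X$.
\end{proof}

Let $p_1,p_2\colon X\times X\to X$ be the projections, and put $\cK=p_1^*\cN\otimes^{\mathbf L}_\Lambda p_2^*\cT$. The reduced bar resolution represents $\cK$ by a complex of vector bundles in degrees $-r,\ldots,0$, with
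\begin{equation}\label{eq:bar}
\cK^{-p}=\bigoplus_{i_0<\cdots<i_p}\Lambda_{i_0i_1}\otimes\cdots\otimes\Lambda_{i_{p-1}i_p}\otimes(L^{i_0}\boxtimes L^{-i_p}).
\end{equation}
We have $\Lf\Rf\cF=\mathbf Rp_{2*}(p_1^*\cF\otimes\cK)$, and the counit of adjunction is induced by the evaluation map $\cK\to\cO_\Delta$.

\begin{lemma}\label{lem:diagonal}
The cone of $\cK\to\cO_\Delta$ is $\cW[r+1]$, where $\cW$ is a coherent sheaf which is flat with respect to $p_1$.
\end{lemma}
\begin{proof}
The cone is a complex of $p_1$-flat sheaves in degrees $-r-1,\ldots,0$. Its restriction to $\{x\}\times X$ is the cone of $\Lf N_x\to\cO_x$. Let $F$ be the linear resolution of $B/\mathfrak p_x$ given by Lemma~\ref{lem:veronese}. Truncating $F$ in degrees $\leq r$ resolves $N_x$, so $\Lf N_x$ is the sheafification of $F_r\to\cdots\to F_0$. Hence the restricted cone is exact except in degree $-r-1$.

Now work from the right. A map of coherent sheaves which is surjective on all fibres is surjective. The kernel of a surjection of $p_1$-flat sheaves is $p_1$-flat, and its formation commutes with restriction to fibres. The lemma follows by induction.
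\end{proof}

\begin{proposition}\label{prop:faithful}
Let $\cF,\cG$ be coherent sheaves on $X$, with $\cF$ supported in dimension at most $d$. Then
$$\Ext^j_X(\cF,\cG)\to\Hom(\Rf\cF,\Rf\cG[j])$$
is bijective for $j<r-d$ and injective for $j=r-d$. In particular, if $r=n+1$, then $\Rf$ is fully faithful on $\Coh X$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:diagonal}, the cone $Q$ of $\Lf\Rf\cF\to\cF$ is $\mathbf Rp_{2*}(p_1^*\cF\otimes\cW)[r+1]$. Its cohomology lies in degrees at most $d-r-1$. So $\Hom(Q,\cG[j])=0$ for $j\leq r-d$, and the long exact sequence gives the result.
\end{proof}

This completes the proof of Theorem~\ref{thm:mainGeometry}.

\section{Families of noncommutative projective spaces}\label{sec:families}

In this section, we show that when $r\geq3$, our construction accounts for all nearby noncommutative projective spaces, provided $X$ has no bivector fields. We work with threads, since they determine the algebras. For the relation with deformations of abelian categories, see \cite{DL}.

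A {\it family of directed algebras} over a scheme $Z$ is an $\cO_Z$-algebra $\tilde\Lambda=\bigoplus_{0\leq i\leq j\leq r}\tilde\Lambda_{ij}$ whose components are vector bundles, with $\tilde\Lambda_{ii}=\cO_Z$. Its point scheme is defined as before. It is projective over $Z$, and its formation commutes with base change.

\begin{theorem}\label{thm:families}
Suppose that $X$ is smooth, $r\geq3$ and $H^0(\wedge^2T_X)=0$. Let $\tilde\Lambda$ be a family of directed algebras over a $k$-scheme $Z$ of finite type, with fibre $B_{[0,r]}$ at a closed point $z$. Let $\pi\colon Y\to Z$ be its point scheme, with tautological bundle $\cM_1$. After shrinking $Z$ around $z$, the morphism $\pi$ is smooth and there is an isomorphism of algebras
$$\tilde\Lambda\cong\bigoplus_{0\leq i\leq j\leq r}\pi_*\cM_1^{\otimes(j-i)}.$$
Moreover, $(X,L)$ and $B_{[0,r]}$ have isomorphic deformation functors.
\end{theorem}

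The obstructions to deforming point modules are described by the following lemma.

\begin{lemma}\label{lem:obstruction}
If $X$ is smooth and $r\geq3$, then $\mathcal Ext^2_{\Lambda\otimes\cO_X}(\cN,\cN)\cong\wedge^2T_X$.
\end{lemma}
\begin{proof}
By \eqref{eq:bar}, the bar complex computing the left side is $p_{1*}\mathcal Hom(\cK,\cO_\Delta)$. By Lemma~\ref{lem:diagonal}, its cohomology in degree $j<r$ is $p_{1*}\mathcal Ext^j(\cO_\Delta,\cO_\Delta)$. This is $\wedge^jT_X$, since the diagonal is regularly embedded with normal bundle $T_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
The fibre of $\pi$ over $z$ is $X$ by Proposition~\ref{prop:points}. We first show that $\pi$ is flat when $Z=\operatorname{Spec}R$ with $R$ local artinian, by induction on the length of $R$. Let $R'=R/(t)$, where $t\neq0$ lies in the maximal ideal and is killed by it. By induction, $Y'=Y\otimes_RR'$ is flat, and hence smooth, over $R'$. Let $\cM'$ be its universal module.

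Let $W\subseteq X$ be an affine open subset, and let $W'\subseteq Y'$ be the corresponding open subscheme. Choose a smooth lift $\tilde W$ of $W'$ over $R$, and lift the line bundles $\cM'_i$ to line bundles $\tilde\cM_i$ on $\tilde W$. Lift also the action maps to maps $\tilde\cM_i\otimes\tilde\Lambda_{ij}\to\tilde\cM_j$. Their failure to be associative is $t$ times a $2$-cocycle in the bar complex of $\cN|_W$. By Lemma~\ref{lem:obstruction}, this cocycle defines a class
$$o_W\in H^0(W,\wedge^2T_X).$$
Changing the lifted maps changes the cocycle by an arbitrary coboundary. So $o_W=0$ exactly when the lifts can be chosen to define a module.

As $W$ is affine, any two choices of $\tilde W$ and the $\tilde\cM_i$ are related by isomorphisms which reduce to the identity modulo $t$. Thus $o_W$ is independent of all choices and is compatible with restriction. The $o_W$ therefore glue to a global section of $\wedge^2T_X$, which is zero by hypothesis.

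Hence $\cM'|_{W'}$ lifts to a module on $\tilde W$. By Nakayama's lemma, a lift of its generator generates. We obtain an $R$-morphism from $\tilde W$ to the affine open subscheme of $Y$ supported on $W$. It is an isomorphism modulo $t$ and its source is flat, so it is an isomorphism. This proves that $Y$ is flat over $R$.

For general $Z$, apply the above to all infinitesimal neighbourhoods of $z$. The local criterion for flatness shows that $\pi$ is flat, and hence smooth, along $X$. Since $\pi$ is proper, it is smooth after shrinking $Z$.

We have $H^1(L^m)=0$ for all $m\geq0$. For $m=0$, this follows from Theorem~\ref{thm:classification} because $r\geq3$. Consequently, if a line bundle on $Y$ restricts to $L^m$ on $X$, then near $z$ its direct image is locally free and commutes with base change. In particular, the identification $\cM_1^{\otimes i}|_X=\cM_i|_X$ extends to a map $\cM_1^{\otimes i}\to\cM_i$, which is an isomorphism after shrinking $Z$. The action on the universal module now gives a homomorphism of algebras with components
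$$\tilde\Lambda_{ij}\to\pi_*\mathcal Hom(\cM_i,\cM_j)=\pi_*\cM_1^{\otimes(j-i)}.$$
These are maps of vector bundles which are isomorphisms at $z$, and hence near $z$.

It follows that every deformation of $B_{[0,r]}$ comes from a deformation of $(X,L)$. Conversely, let $(X_R,L_R)$ be a deformation over a local artinian ring $R$. By the same vanishing, the modules $H^0(L_R^{j-i})$ form a deformation of $B_{[0,r]}$. The module $\bigoplus_iL_R^i$ defines a morphism from $X_R$ to its point scheme. This is an isomorphism on closed fibres and has flat source, so it is an isomorphism. The two constructions are therefore mutually inverse.
\end{proof}

\begin{example}
Let $X$ be a smooth surface with $H^1(\cO_X)=0$ and $\omega_X$ very ample, and take $H=\omega_X$. Theorem~\ref{thm:main} places $X$ in a noncommutative $\bP^3$. Here $H^0(\wedge^2T_X)=0$, and every deformation of $X$ carries a unique deformation of $L$. So the thread of this noncommutative $\bP^3$ has exactly the deformations of $X$. Over $\mathbb C$, Vakil \cite[Section 4]{Vak} shows that deformation spaces of such surfaces have every singularity type defined over $\bZ$, up to smooth factors. The same is therefore true for threads of regular Koszul algebras of dimension four.
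\end{example}

In \cite{BP}, the ratios of consecutive line bundles in a thread may differ. Our proof of Proposition~\ref{prop:key} uses the same space of sections $U$ at every step, and so leaves the following open.

\begin{question}
Does Theorem~\ref{thm:main} remain true if $\cO_X,L,\ldots,L^r$ are replaced by $\cO_X,\ L_1,\ L_1\otimes L_2,\ \ldots,\ L_1\otimes\cdots\otimes L_r$, for arbitrary sufficiently ample line bundles $L_1,\ldots,L_r$?
\end{question}

\end{document}
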